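\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title[Greedy matching and convergence in Wasserstein distance]{On the mean speed of convergence of empirical measures in Wasserstein distance: a proof by greedy matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound of Boissard and Le Gouic on the mean Wasserstein distance between a probability measure on a metric space and its empirical measure. The sample is matched to an independent copy, closest pairs first, and one variance estimate bounds the proportion of long pairs. No hierarchy of partitions is needed. The bound is obtained for every $p\geq 1$, with the constant $4$ in place of $64/3$. The same estimate applies to Gaussian measures on Banach spaces.
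\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure on a Polish space $(E,d)$, let $X_1,\ldots,X_n$ be independent with law $\mu$, and write
\begin{equation*}
L_n=\frac1n\sum_{i=1}^n\delta_{X_i}.
\end{equation*}
For $1\leq p<+\infty$, the error made in replacing $\mu$ by $L_n$ can be measured in the \emph{Wasserstein distance}
\begin{equation*}
W_p(\nu,\mu)=\inf\big(\E\, d(U,V)^p\big)^{1/p},
\end{equation*}
where $(U,V)$ ranges over random pairs with $U\sim\nu$ and $V\sim\mu$. Boissard and Le Gouic \cite{BLG} bounded $\E\,W_p(L_n,\mu)$ by an integral of the covering numbers of the support. The aim of this note is a simpler proof of their bound.

The proofs known to us for general $p$ and $E$ follow a multiscale scheme that goes back to Dudley \cite{Dudley}. One first turns coverings at a geometric sequence of scales into nested partitions, keeping control of the number and size of the cells. One then builds a transport plan by recursion through the levels, estimates its cost level by level, and compares the resulting sum with an integral. Euclidean versions are due to Dereich, Scheutzow and Schottstedt \cite{DSS} and to Fournier and Guillin \cite{FG}. A streamlined metric version was given by Weed and Bach \cite{WB}, see also Lei \cite{Lei}, and it is the one used in recent work such as \cite{DFM}. Other routes need more structure: duality and chaining apply to $p=1$, and the Fourier argument of Bobkov and Ledoux \cite{BL} applies to the cube.

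Here none of the steps of that scheme is needed. We use a coupling whose definition involves neither $p$ nor any partition: draw a second sample and match the two samples greedily. Coverings enter only in the analysis, one at a time, so coverings at different scales never have to fit together.

The ingredients have earlier sources. The closest-pair-first matching is the stable matching studied for Poisson processes by Holroyd, Pemantle, Peres and Schramm \cite{HPPS}, whose tail estimates also use the fact that unmatched points of opposite types must be far apart. Ottolini and Steinerberger \cite{OS} analysed it for concave transport costs. The work closest to ours is that of Yang and Yu \cite{YY} on the \emph{online} greedy algorithm, in which each arriving point takes the nearest available partner. They combine a one-point stability property, taken from Balkanski, Faenza and P\'erivier \cite{BFP}, with the Efron--Stein inequality to bound the total variance of the numbers of unmatched points in the cells of a partition. Our estimate \eqref{eq_variance} is the offline counterpart of theirs. They treat uniform points in a cube, and control the means of these numbers through translation invariance on the torus. What we add is that the offline matching is symmetric in the two samples. The \emph{signed} counts are therefore centered for every $\mu$, and the variance bound alone yields the theorem of \cite{BLG}.

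As to scope, the Efron--Stein inequality requires independence, and we do not treat the Markov chain results of \cite{BLG}. Statements of that paper are numbered below as in its May 2011 preprint.

\subsection{Main result and a first consequence}

\begin{definition}
Given $S\subset E$ and $\delta>0$, let $N(S,\delta)$ be the least number of balls of radius $\delta$, centered in $S$, that cover $S$.
\end{definition}

The following is \cite[Proposition 1.1]{BLG}, where the mean of $W_p$ is bounded with the constant $64/3$. The integral is read as $0$ when $t\geq\Delta/4$.

\begin{prop}\label{main_prop}
Let $\mu$ be supported in a set $S\subset E$ of finite diameter $\Delta$, and let $t>0$ satisfy $N(S,t)<+\infty$. For all $n\geq1$ and $1\leq p<+\infty$,
\begin{equation*}
\E\,W_p(L_n,\mu)\leq\big(\E\,W_p^p(L_n,\mu)\big)^{1/p}
\leq 4\left(t+n^{-1/(2p)}\int_t^{\Delta/4}N(S,\delta)^{1/(2p)}\,d\delta\right).
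\end{equation*}
\end{prop}

The finite-dimensional rate \cite[Corollary 1.2]{BLG} inherits the smaller constant.

\begin{corollary}\label{cor_finite_dim}
Suppose that $E$ has diameter $0<\Delta<+\infty$ and that $N(E,\delta)\leq k_E(\Delta/\delta)^\alpha$ for $0<\delta\leq\Delta$, with $\alpha>2p$. Then
\begin{equation*}
\E\,W_p(L_n,\mu)\leq\frac{4\alpha}{\alpha-2p}\,\Delta\,k_E^{1/\alpha}\,n^{-1/\alpha}.
\end{equation*}
\end{corollary}

\subsection{An application to Gaussian measures on Banach spaces}

The matching argument does not require a bounded support. To illustrate this, let $E$ be a separable Banach space with closed unit ball $B$, and let $\mu$ be a centered Gaussian measure on $E$. Set
\begin{equation*}
\sigma^2=\sup_{f\in E^*,\ \|f\|\leq1}\int f^2\,d\mu,\qquad \psi(t)=-\log\mu(tB),
\end{equation*}
and $\psi^{-1}(u)=\inf\{t>0:\psi(t)\leq u\}$.

\begin{theorem}\label{thm_gaussian}
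If $0<u\leq\frac17\log n$, then
\begin{equation*}
\E\,W_2(L_n,\mu)\leq 11\left(\psi^{-1}(u)+\sigma e^{-u/4}\right).
\end{equation*}
\end{theorem}

\begin{remark}
The choice $u=(\log n)/(6+\kappa)$, with $\kappa>1$ and $n\geq2$, gives the first inequality of \cite[Theorem 1.3]{BLG}, with no assumption on $\psi$. We do not discuss the other assertions of that theorem.
\end{remark}

\section{Proof of the main result}

We use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{BLM}. If $f$ is a bounded function of independent variables $Z_1,\ldots,Z_m$, and $f^v$ is a bounded function of the variables other than $Z_v$, then
\begin{equation}\label{eq_ES}
\Var f\leq\sum_{v=1}^m\E(f-f^v)^2.
\end{equation}
(Indeed, the operators $Q_v=\E[\,\cdot\mid Z_1,\ldots,Z_v]-\E[\,\cdot\mid Z_1,\ldots,Z_{v-1}]$ are orthogonal projections of $L^2$, with $\Var f=\sum_v\|Q_vf\|_2^2$ and $Q_vf^v=0$.)

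Let $Y_1,\ldots,Y_n$ be an independent copy of the sample. We regard the $X_i$ and $Y_j$ as $2n$ distinct labelled points, even if some positions coincide. All are initially \emph{free}. Scan the $n^2$ pairs $(X_i,Y_j)$ in order of increasing distance. Whenever both members of the current pair are free, match them; they then cease to be free. Ties are broken by increasing $i+j$. Pairs that remain tied are disjoint, so their order is irrelevant, and the rule is symmetric in the two samples.

The scan cannot leave both an $X_i$ and a $Y_j$ free, so it produces a perfect matching. Pick one of the $n$ matched pairs uniformly at random, call it $(U,V)$, and put $R=d(U,V)$. Thus $U$ is a uniform pick among the $X_i$, and $V$ is a uniform pick among the $Y_j$. Conditionally on $X_1,\ldots,X_n$, the law of $U$ is $L_n$ and the law of $V$ is $\E[\frac1n\sum_j\delta_{Y_j}]=\mu$. Hence $W_p^p(L_n,\mu)\leq\E[R^p\mid X_1,\ldots,X_n]$, and
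\begin{equation}\label{eq_coupling}
\E\,W_p^p(L_n,\mu)\leq\E R^p.
\end{equation}

\begin{lemma}\label{lemma_tail}
If the union of $N$ balls of radius $\delta$ has $\mu$-measure at least $1-\eta$, then
\begin{equation*}
\pr(R>2\delta)\leq\sqrt{\frac{N}{2n}}+\eta.
\end{equation*}
\end{lemma}

\begin{proof}
Split the union into disjoint Borel cells $A_1,\ldots,A_N$ of diameter at most $2\delta$. Stop the scan once all pairs at distance at most $2\delta$ have been examined, and let $F$ be the set of points still free. These are the points whose eventual partner is farther than $2\delta$, so $\E|F|=2n\,\pr(R>2\delta)$. Define
\begin{equation*}
D_l=\#\{i: X_i\in F,\ X_i\in A_l\}-\#\{j: Y_j\in F,\ Y_j\in A_l\}.
\end{equation*}
Exchanging the two samples changes the sign of $D_l$, so $\E D_l=0$. No cell contains both a free $X_i$ and a free $Y_j$, since that pair has been examined. Thus $A_l$ contains exactly $|D_l|$ free points. On average at most $2n\eta$ points fall outside the cells, and therefore
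\begin{equation}\label{eq_count}
2n\,\pr(R>2\delta)\leq\sum_{l=1}^N\E|D_l|+2n\eta.
\end{equation}

Let $v$ be one of the $2n$ points. Run the same stopped scan with $v$ declared not free from the start, and let $D_l^v$ be the resulting signed counts. Pairs containing $v$ now have no effect, so $D_l^v$ is a function of the other $2n-1$ points.

At every step, the free sets of the two runs differ by exactly one point. This is true at the start. If the two sets are $G$ and $G\cup\{w\}$, in either order, then both runs treat the next pair alike unless it consists of $w$ and some $w'\in G$. In that case the sets become $G$ and $G\setminus\{w'\}$, which again differ by one point.

The one point by which the final sets differ lies in at most one cell, so $\sum_l(D_l-D_l^v)^2\leq1$. By \eqref{eq_ES},
\begin{equation}\label{eq_variance}
\sum_{l=1}^N\E D_l^2=\sum_{l=1}^N\Var D_l\leq\sum_v\E\sum_{l=1}^N(D_l-D_l^v)^2\leq2n.
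\end{equation}
The Cauchy--Schwarz inequality gives $\sum_l\E|D_l|\leq\sqrt{2nN}$, which we insert in \eqref{eq_count}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main_prop}]
The first inequality is Jensen's. Since $R\leq\Delta$ almost surely,
\begin{equation*}
R\leq4t+4\int_t^{\Delta/4}\mathbf 1_{\{R>4\delta\}}\,d\delta.
\end{equation*}
Taking $L^p$ norms, Minkowski's inequality gives
\begin{equation*}
(\E R^p)^{1/p}\leq4t+4\int_t^{\Delta/4}\pr(R>4\delta)^{1/p}\,d\delta.
\end{equation*}
Lemma \ref{lemma_tail} with $\eta=0$ shows that $\pr(R>4\delta)\leq\sqrt{N(S,\delta)/n}$, and \eqref{eq_coupling} concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_finite_dim}]
Take $t=\Delta(k_E/n)^{1/\alpha}$. Then $N(E,\delta)/n\leq(t/\delta)^\alpha$ for $\delta\leq\Delta$, and
\begin{equation*}
t+\int_t^{+\infty}(t/\delta)^{\alpha/(2p)}\,d\delta=\frac{\alpha t}{\alpha-2p}.\qedhere
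\end{equation*}
\end{proof}

\begin{remark}
Integrating Lemma \ref{lemma_tail} directly gives, for every $q>0$,
\begin{equation*}
\E R^q\leq\int_0^\Delta q\,r^{q-1}\min\left(1,\sqrt{\frac{N(S,r/2)}{2n}}\right)dr.
\end{equation*}
With $q=p$ and \eqref{eq_coupling}, this is an integral form of the multiscale bounds on $\E\,W_p^p$ found in \cite{WB,DFM}. It is achieved by a single coupling for all $p$ at once.
\end{remark}

\section{Proof of Theorem \ref{thm_gaussian}}

Let $K$ be the unit ball of the Cameron--Martin space of $\mu$, and let $\Phi$ be the standard normal distribution function. As in \cite{BLG}, we rely on classical Gaussian facts, for which see \cite{Ledoux}. The set $K$ is compact and contained in $\sigma B$, and for $\varepsilon>0$ and $\lambda\geq0$,
\begin{align}
\mu(\varepsilon B+\lambda K)&\geq\Phi\big(\Phi^{-1}(\mu(\varepsilon B))+\lambda\big),\label{eq_isoperimetry}\\
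\mu(h+\varepsilon B)&\geq e^{-\lambda^2/2}\mu(\varepsilon B)\quad\text{for all }h\in\lambda K.\label{eq_shift}
\end{align}
The first inequality is Borell's isoperimetric inequality, and the second follows from the Cameron--Martin formula. The packing argument below is that of Kuelbs and Li \cite{KL}.

\begin{proof}[Proof of Theorem \ref{thm_gaussian}]
Fix $\varepsilon>\psi^{-1}(u)$, so that $\mu(\varepsilon B)\geq e^{-u}$. Using $\Phi(-x)\leq e^{-x^2/2}$ for $x\geq0$, we deduce from \eqref{eq_isoperimetry} that
\begin{equation}\label{eq_enlargement}
\mu\big(\varepsilon B+(\sqrt{2u}+s)K\big)\geq\Phi(s)\geq1-e^{-s^2/2},\qquad s\geq0.
\end{equation}

Put $\lambda=2\sqrt{2u}$. By \eqref{eq_shift}, each ball $h+\varepsilon B$ with $h\in\lambda K$ has measure at least $e^{-5u}$. A maximal disjoint family of such balls therefore has at most $e^{5u}$ members. The concentric closed balls of radius $3\varepsilon$ cover $\varepsilon B+\lambda K$, which has measure at least $1-e^{-u}$ by \eqref{eq_enlargement}. Since $n\geq e^{7u}$, Lemma \ref{lemma_tail} yields
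\begin{equation*}
\pr(R>6\varepsilon)\leq2e^{-u}.
\end{equation*}

Both $U$ and $V$ have law $\mu$. By \eqref{eq_enlargement} and the inclusion $K\subset\sigma B$, each of their norms exceeds $\varepsilon+\sigma(\sqrt{2u}+s)$ with probability at most $e^{-s^2/2}$. As $\int_0^\infty6s^5e^{-s^2/2}\,ds=48<2^6$ and $R\leq\|U\|+\|V\|$, we get
\begin{equation*}
(\E R^6)^{1/6}\leq2\big(\varepsilon+\sigma(\sqrt{2u}+2)\big).
\end{equation*}
H\"older's inequality now gives
\begin{align*}
(\E R^2)^{1/2}&\leq6\varepsilon+(\E R^6)^{1/6}\,\pr(R>6\varepsilon)^{1/3}\\
&\leq6\varepsilon+2^{4/3}\big(\varepsilon+\sigma(\sqrt{2u}+2)\big)e^{-u/3}
\leq11\big(\varepsilon+\sigma e^{-u/4}\big),
\end{align*}
where the last step uses $\sqrt{2u}\,e^{-u/12}\leq\sqrt{12/e}<2.2$. Apply \eqref{eq_coupling} and let $\varepsilon$ decrease to $\psi^{-1}(u)$.
\end{proof}

\end{document}
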